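# On the Vanishing of Homology in Random Vietoris–Rips Complexes of High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the $k$-th homology of a random Vietoris–Rips complex becomes that of the underlying $d$-dimensional manifold, for every $k\ge1$ and every $d\ge d_0(k)$. The dimension may be fixed or may grow with the sample size $n$. The transition is sharp in the radius, holds with integer coefficients, and occurs where isolated $k$-faces disappear. In contrast with the Čech complex, each degree has its own first-order threshold, given by the volume of an intersection of $k+1$ balls. We also find the thresholds on the ball and the sphere when $d$ is proportional to $\log n$. They interpolate between the geometric regime and the exponent $1/(k+1)$ of Erdős–Rényi flag complexes.

## 1. Introduction

Three lines of research meet in this paper. The first concerns connectivity and its homological analogues. A random graph becomes connected when its last isolated vertex disappears, both in the Erdős–Rényi model [5] and in the geometric model [18]. Linial and Meshulam [14] found the same phenomenon for isolated faces in random 2-complexes. Kahle [12] found it in every degree for the flag complex of $G(n,p)$, whose $k$-th rational homology vanishes at $np^{k+1}=(k/2+1)\log n$.

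The second is the search for a geometric counterpart of Kahle's theorem. Bobrowski and Weinberger [3] studied the random Čech complex on the torus and showed that all degrees $k\ge1$ share one first-order threshold, that of coverage. Their result was extended to manifolds in [2] and sharpened in [1]. The flag complex of a geometric graph, however, is the Vietoris–Rips complex, which is also the one most used in data analysis. It has no nerve lemma, and its thresholds were located up to constant factors by Kahle [11] and by Müller and Stehlík [17]. Iyer and Yogeshwaran [9] determined when its isolated $k$-faces disappear, and left open whether homology follows.

The third is the study of geometric graphs whose dimension grows with $n$. Liu, Mohanty, Schramm and Yang [15] showed that on spheres of dimension proportional to $\log n$, suitable parameters give sparse two-dimensional spectral expanders. This controls the first rational homology. To our knowledge, no threshold for higher or integral homology was known in that regime.

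Our main results (Section 4) show that in all sufficiently large dimensions the threshold for $H_k$ is the threshold for isolated $k$-faces. Let $\Lambda$ be the expected degree. Let $m_{d,k}$ be the volume, relative to a unit ball, of the intersection of the unit balls around the vertices of a regular unit $k$-simplex. Then the transition occurs at
$$\Lambda=\frac{\log n}{m_{d,k}} .$$
Thresholds of the form $c_k\log n$ with distinct constants, which [3] ruled out for the Čech complex, therefore do occur for the Vietoris–Rips complex.

The upper bound needs two different arguments. In fixed dimension the sample is dense outside small holes, and we push each cycle off a hole by a random translation. This borrows from Gromov's random cones [7], and its last step resembles the comparison of small clusters with isolated vertices in [18]. In growing dimension the sample need not be dense anywhere. There we show that each new vertex kills a definite fraction of the remaining homology. Reducing rank and torsion by sprinkling comes from work on the Linial–Meshulam model [8, 16]. The new ingredient is to reveal the vertex gradually through shrinking caps, in the spirit of Eldan's localization [4]. We also use the geometric ordering of vertices from [11] and the cross-polytope cycles of [10].

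Sections 2 and 3 contain background and notation, and Section 4 states the results. Sections 5–7 give the main ideas and lemmas, and Section 8 gives the proofs.

## 2. Topological background

Homology is reduced and has integer coefficients, so $H_{-1}(X)=0$ means that $X$ has a vertex. Let $P$ be a finite subset of a space with a symmetric, irreflexive adjacency relation $\sim$. We write $X(P)$ for the flag complex, whose faces are the cliques in $P$. We write $N(\rho)$ for the set of points of the space adjacent to every point of $\rho$. A face $\sigma$ is *isolated* if $P\cap N(\sigma)=\emptyset$. A cycle with nonzero coefficient on an isolated face is not a boundary.

### 2.1. Localizing cycles

**Lemma 2.1.** *Let $S\subset P$ and $j\ge0$. Suppose that $H_{j-1-|\rho|}(X(S\cap N(\rho)))=0$ for every clique $\rho\subset P\setminus S$ with $0\le|\rho|\le j$. Then:*

*(a) every $j$-cycle of $X(P)$ is a sum of cycles of the complexes $X(S\cup\rho)$, where $\rho\subset P\setminus S$ ranges over cliques with $|\rho|\le j+1$;*

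*(b) every $j$-face disjoint from $S$ has coefficient $1$ in some cycle.*

*Proof.* For a subcomplex $K$ of $X(P\setminus S)$, let $X_K=\{\tau\in X(P):\tau\setminus S\in K\}$. If $\rho\neq\emptyset$ is a maximal face of $K$, then
$$H_{j-1}(X_K,X_{K-\rho})\cong H_{j-1-|\rho|}(X(S\cap N(\rho)))=0 .$$
Since $H_{j-1}(X(S))=0$, we get $H_{j-1}(X_K)=0$ for every $K$. Taking $K=\partial\sigma$ proves (b).

Next, $X_K$ is the union of $X_{K-\rho}$ and $X(S\cup\rho)$, which meet in $X_{\partial\rho}$. Since $H_{j-1}(X_{\partial\rho})=0$, every $j$-cycle of $X_K$ is a sum of cycles of the two parts. Induction on $K$ proves (a). ∎

### 2.2. The size of a homology group

Let $\Gamma$ be a finitely generated abelian group. On its subgroups and quotients, let $\ell$ denote the rank. If $\Gamma$ is finite, $\ell$ may instead denote $\log_2$ of the order. Both are additive in short exact sequences.

If $A_1,\dots,A_s$ are subgroups and a random set $I$ contains each index with probability at least $\pi$, then
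$$\mathbb E\,\ell\Big(\sum_{i\in I}A_i\Big)\ge\pi\,\ell\Big(\sum_iA_i\Big).\tag{2.1}$$
Indeed, adding $A_i$ to the earlier members of $I$ raises $\ell$ by at least $\ell(A_1+\dots+A_i)-\ell(A_1+\dots+A_{i-1})$.

We also use a consequence of Hadamard's inequality (cf. [13]). For a complex with $f$ faces of dimension $j$,
$$|\operatorname{tors}H_j|\le (j+2)^{f/2}.\tag{2.2}$$

### 2.3. From local to global

Let $\mathcal M$ be a closed Riemannian manifold and $P\subset\mathcal M$ a finite set. The Vietoris–Rips complex $\mathcal R(P,r)$ is the flag complex of the relation "distance at most $r$".

Suppose that $r$ is small compared with the injectivity radius. Small balls are contractible, so we can map each face of dimension at most $k+1$ to a singular chain within distance $O_k(r)$, compatibly with boundaries. This chain map $\varphi$ induces the *natural map* $H_j(\mathcal R(P,r))\to H_j(\mathcal M)$ for $j\le k$.

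**Lemma 2.2.** *For all $k$ and $L_0$ there is $L_1$ with the following property. Suppose that $L_1r<\operatorname{inj}(\mathcal M)$. Suppose also that for all $x\in\mathcal M$, $1\le L\le L_1$ and $-1\le j\le k$, every $j$-cycle with vertices in $B_{Lr}(x)$ bounds a chain with vertices in $B_{(L+L_0)r}(x)$. Then the natural map is an isomorphism in degrees $j\le k$.*

*Proof.* Compute $H_*(\mathcal M)$ with singular simplices of diameter at most $r$. That chain complex has the same local filling property. By induction on the degree, construct a chain map $\psi$ from it to $\mathcal R(P,r)$ in degrees at most $k+1$. Construct likewise chain homotopies from $\psi\varphi$ and $\varphi\psi$ to the identities in degrees at most $k$. At each step the value on a generator is a filling of an already defined cycle, which lies within a bounded multiple of $r$ of that generator. ∎

## 3. Definitions and notation

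### 3.1. The model

Let $\mathcal M$ be a closed connected Riemannian $d$-manifold of unit volume, and let $\mathcal P_n$ be a Poisson process on it with intensity $n$. Put $\mathcal R(n,r)=\mathcal R(\mathcal P_n,r)$ and $\Lambda=\omega_dnr^d$, where $\omega_d$ is the volume of the Euclidean unit ball. Here $r$ is an edge length, whereas in [3] it is the radius of a ball.

All of $\mathcal M$, $d$ and $r$ may depend on $n$. We assume that
$$r/\operatorname{inj}(\mathcal M)\to0,\qquad r^2\max|\mathrm{sec}|\to0,\qquad\Lambda\ge1.\tag{3.1}$$
Near our thresholds this holds for every fixed manifold, for the flat torus $\mathbb T^d$ with $d\le\log n/\log\log n$, and for round spheres with $d=o(\log n)$. We write w.h.p. for "with probability tending to $1$".

Let $\nu$ be Lebesgue measure on $\mathbb R^d$, normalized so that a ball $B_s$ of radius $s$ has measure $s^d$. An *$\eta$-adjacency* is a Borel adjacency relation such that, for distinct points,
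$$|x-y|^2\le1-\eta\ \Longrightarrow\ x\sim y\ \Longrightarrow\ |x-y|^2\le1+\eta .$$
Fix $L$. By Rauch's comparison theorem, the rescaled exponential map identifies $B_{Lr}(x)$ with $B_L\subset\mathbb R^d$ and distorts distances by a factor $1+o(1)$. In this *chart* the edges form an $o(1)$-adjacency, and the intensity is $(1+o(1))^d\Lambda\nu$. Since $\mathcal M$ has unit volume and $L$ is arbitrary, (3.1) forces $d=o(\log n)$.

### 3.2. Some geometry

Write $x_E$ for the orthogonal projection of $x$ to a subspace $E$. Let $\xi$ be uniform on the unit sphere of $\mathbb R^d$. The density of $\xi_E$ is proportional to $(1-|y|^2)^{(d-\dim E-2)/2}$. This gives the standard bounds
$$\mathbb P(|\xi_E-y|\le1/d)\ge(1-|y|^2)^{d/2}e^{-o(d)},\qquad\mathbb P(\langle\xi,e\rangle\ge s)\le(1-s^2)^{(d-1)/2}.\tag{3.2}$$
The first is uniform for bounded $\dim E$ and for $y\in E$ with $|y|$ bounded away from $1$. In the second, $e$ is a unit vector and $0\le s\le1$.

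For $\sigma=\{x_0,\dots,x_k\}\subset\mathbb R^d$, put $I(\sigma)=\bigcap_iB_1(x_i)$. Let $c_\sigma$ and $R_\sigma$ be the center and radius of the smallest ball containing $\sigma$. Then $c_\sigma=\sum\lambda_ix_i$ is a convex combination of the points on the boundary of that ball, and
$$R_\sigma^2=\sum_{i<l}\lambda_i\lambda_l|x_i-x_l|^2,\qquad |y-c_\sigma|^2\le1-R_\sigma^2\quad\text{for } y\in I(\sigma).\tag{3.3}$$
Both follow by expanding $\sum\lambda_i|y-x_i|^2$, as in [3, Section 8.3].

For $u>1$ define the decreasing function
$$h(u)=\frac{u}{2(u-1)},\qquad\text{and put}\qquad h_k=h(k+2)=\frac{k+2}{2(k+1)} .$$
Note that $h(u+1)=1-1/(4h(u))$.

A regular unit $k$-simplex $\sigma$ has $R_\sigma^2=1-h_k$, and we set $m_{d,k}=\nu(I(\sigma))$. With $c_\sigma=0$ and $E$ the span of $\sigma$, the set $I(\sigma)$ contains every $y$ with $|y_E|\le1/d$ and $|y-y_E|^2\le h_k-3/d$. Together with (3.3), this gives
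$$h_k^{d/2}e^{-o(d)}\le m_{d,k}\le h_k^{d/2}.\tag{3.4}$$

Finally, we use a theorem of Gromov [6]: the volume of the intersection of at most $d+1$ balls in $\mathbb R^d$ does not decrease when no distance between their centers increases. Hence $\nu(I(\sigma))\ge m_{d,k}$ whenever $k\le d$ and $\sigma$ has diameter at most $1$.

## 4. Main results

Define the radius $r_k$ by $\omega_dnr_k^d\,m_{d,k}=\log n$.

**Theorem 4.1.** *For every $k\ge1$ there is $d_0(k)$ such that the following holds for all $d=d(n)\ge d_0(k)$ and all $\epsilon\in(0,1)$, under assumption (3.1).*

1. *If $r\ge(1+\epsilon)r_k$, then w.h.p. the natural map $H_j(\mathcal R(n,r))\to H_j(\mathcal M)$ is an isomorphism for all $j\le k$.*
2. *If $r\le(1-\epsilon)r_k$, then w.h.p. its kernel in degree $k$ has rank at least $n^{\epsilon/3}$.*

In particular, we obtain the Vietoris–Rips counterpart of [3, Corollary 5.5].

**Corollary 4.2.** *For fixed $k\ge1$, $d\ge d_0(k)$ and $\epsilon\in(0,1)$, on the flat torus,*
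$$\lim_{n\to\infty}\mathbb P\big(H_k(\mathcal R(n,r))\cong H_k(\mathbb T^d)\big)=\begin{cases}1&\Lambda=(1+\epsilon)\,m_{d,k}^{-1}\log n,\\0&\Lambda=(1-\epsilon)\,m_{d,k}^{-1}\log n.\end{cases}$$

When $d$ is proportional to $\log n$, the critical radius no longer tends to zero, and curvature enters the answer. For $t\in(0,1)$ and $k\ge0$, put
$$\alpha_k(t)=\frac12\log\frac{1+kt}{(1-t)(1+(k+1)t)} .$$

**Theorem 4.3.** *Fix $k\ge1$ and $r\in(0,\sqrt2)$, and let $t=1-r^2/2$. Let $\mathcal R$ be the Vietoris–Rips complex at Euclidean scale $r$ of a uniform Poisson process of mean size $n$ on the unit ball or the unit sphere of $\mathbb R^d$. Suppose that $(\log n)/d\to\alpha\in(0,\infty)$.*

1. *If $\alpha>\alpha_k(t)$, then w.h.p. $H_j(\mathcal R)=0$ for all $j\le k$.*
2. *If $\alpha_{k-1}(t)<\alpha<\alpha_k(t)$, then w.h.p. $H_k(\mathcal R)$ has positive rank.*

At the $k$-th threshold, the edge density is $n^{-\alpha_0(t)/\alpha_k(t)+o(1)}$. As $t\to1$ the ratio $\alpha_0/\alpha_k$ tends to $1$, as in fixed dimension. As $t\to0$ it tends to $1/(k+1)$, the exponent in Kahle's theorem.

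## 5. Upper bound in fixed dimension – pushing cycles off a hole

Write $m=m_{d,k}$. Above the threshold, the empty space in any bounded chart has measure less than $m$. The next statement says that such a hole, whatever its shape, creates no $k$-th homology.

**Proposition 5.1.** *Let $k,L\ge1$ and $L^+=L+2k+6$. For all $d\ge d_0(k,L)$ and $\epsilon>0$ there is $\eta>0$ with the following property. Let $P\subset B_{L^+}$ be a finite set with an $\eta$-adjacency, and suppose that*
$$U=\{y\in B_{L^+}:\operatorname{dist}(y,P)>\eta\}\quad\text{satisfies}\quad\nu(U)\le(1-\epsilon)m .$$
*Then every cycle of degree at most $k$ with vertices in $B_L$ is a boundary in $X(P)$.*

Call a face $\tau$ *$\beta$-loose* if $R_\tau^2\le1-h_k-\beta$. For small $\eta$, (3.3) has two consequences.

- Every face of dimension less than $k$ is $\beta_0$-loose, where $\beta_0=\min\{1/20,(h_{k-1}-h_k)/2\}$.
- A $k$-face with an edge of squared length at most $1-\beta$ is $\beta'$-loose, for some $\beta'=\beta'(k,\beta)>0$.

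The second holds because $\sum_{i<l}\lambda_i\lambda_l$ attains its maximum $1-h_k$ only at equal weights.

The center of a loose face can be moved by more than $\sqrt{h_k}$ in almost any direction while staying adjacent to the face. By (3.4), it then has far more room than $U$ occupies.

**Lemma 5.2.** *Given $k$, $L$, $w$ and $0<\beta\le\beta_0$, there are $w'$ and $\kappa,\beta_*>0$ such that the following holds in the setting of Proposition 5.1, for $d$ large and then $\eta$ small. Let $z$ be a cycle of degree between $0$ and $k$, supported on at most $w$ faces, with vertices in $B_{L'}$, where $L'\le L^+-2$.*

*(a) If all these faces are $\beta$-loose, then $z$ bounds a chain in $B_{L'+2}$ with at most $w'$ faces, each having an edge of squared length at most $1-\beta/4$.*

*(b) Suppose that all are $\beta$-loose except one $k$-face $\sigma$, which is not $\beta_*$-loose. If $\nu(I(\sigma)\setminus U)>e^{-\kappa d}m$, then $z$ is a boundary.*

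What remains are nearly regular faces whose common neighborhood lies almost entirely in $U$. The next lemma shows that a cluster of such faces needs at least as much empty space as a single one.

**Lemma 5.3.** *For every $\kappa>0$ there is $\beta_2>0$ such that the following holds for $d$ large. Let $\rho\cup\{x\}$ consist of $k+1$ points whose squared distances are within $\beta_2$ of $1$, and let $|v-x|=\gamma\le3$. Then*
$$\nu\big(I(\rho\cup x)\,\triangle\,I(\rho\cup v)\big)\ge\gamma e^{-\kappa d}m .$$

## 6. Upper bound in growing dimension – shrinking caps

Fix $L>1/\sqrt2$. Let $\Omega\subset\mathbb R^d$ be the ball or the sphere of radius $L$ around the origin. Give it an $\eta$-adjacency and the uniform measure $\nu$ of total mass $L^d$. We will induct on the degree, so we need a class of regions that is closed under taking links.

A *$b$-constraint* is a function $F=\min_i f_i$ of at most $b$ functions
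$$f_i(x)=a_i|x|^2+\langle n_i,x\rangle+t_i,\qquad |a_i|,|n_i|\le b .$$
It is *$(\delta,u)$-wide* if some random point $Z\in\Omega$, called a *witness*, satisfies
$$\mathbb Ef_i(Z)\ge\delta\ \text{ for all }i,\qquad\operatorname{Var}Z:=\mathbb E|Z-\mathbb EZ|^2\ge h(u).$$
A Poisson process on $\Omega$ with non-atomic intensity *fills $F$ at rate $\mu$* if its intensity is at least $\mu\nu$ on $\{F\ge\eta\}$ and is zero on $\{F<-\eta\}$.

**Proposition 6.1.** *Given $L$, $j\ge-1$, $b$, $\delta>0$, $u>1$ and $u'>u+j+1$, there are $\eta_0>0$ and $C$ such that the following holds for $d\ge C$ and $\eta\le\eta_0$. Suppose that $P$ fills a $(\delta,u)$-wide $b$-constraint at rate $\mu$, and that $\bar n\ge\max\{2,\mathbb E|P|\}$. Then*
$$\mathbb P\big(H_j(X(P))\ne0\big)\le\bar n^Ce^{-\lambda},\qquad\text{where }\lambda=\mu\,h(u')^{d/2}.$$

The parameter $u$ is chosen so that passing to the link of a vertex increases it by one.

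**Lemma 6.2.** *Let $F$ be a $(\delta,u)$-wide $b$-constraint.*

*(a) We have $\nu\{F\ge\delta/2\}\ge h(u)^{d/2}e^{-o(d)}$.*

*(b) For every $\epsilon>0$ there is $\delta'=\delta'(L,\delta,u,\epsilon)>0$ such that, whenever $x\in\Omega$ and $F(x)\ge-\delta'$, the constraint $\min(F,1-|\cdot-x|^2)$ is $(\delta',u+1+\epsilon)$-wide.*

A new vertex cones off a cap, and we want that cap to carry a definite fraction of the homology. We reach it through a bounded number of shrinking caps, with a small random move of the center at each step. The deep part of each cap survives the move and serves as the set $S$ in Lemma 2.1. The next lemma bounds the probability that a face survives one step. The bounds telescope.

**Lemma 6.3.** *Let $0<\theta'<\sqrt g$, let $\phi>0$ be small in terms of $\theta'$ and $g$, and put $\theta=\theta'\cos\phi$. Let $c$ be a unit vector. Let $x_0,\dots,x_j$ have norm at most $2$ and satisfy $\langle x_l,c\rangle\ge\theta$. Suppose that their convex hull is at distance at least $\sqrt g$ from the origin. If $c'$ is uniform among the unit vectors with $\langle c',c\rangle\ge\cos\phi$, then*
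$$\mathbb P\big(\langle x_l,c'\rangle\ge\theta'\text{ for all }l\big)\ge\Big(\frac{g-\theta'^2}{g-\theta^2}\Big)^{d/2}e^{-o(d)}.$$
*The estimate is uniform over compact sets of admissible parameters.*

## 7. Lower bound – isolated faces

Both lower bounds come from isolated faces that lie on cycles.

**Lemma 7.1.** *Assume (3.1), $d\ge k+1$ and $r\le(1-\epsilon)r_k$. Then w.h.p. there are $n^{\epsilon/3}$ disjoint balls of radius $2r$, each containing a $k$-cycle with coefficient $\pm1$ on an isolated face of $\mathcal R(n,r)$.*

**Lemma 7.2.** *In the setting of Theorem 4.3, let $\alpha_{k-1}<\alpha<\alpha_k$. Then w.h.p. every $k$-face has coefficient $1$ in some cycle, and some $k$-face is isolated.*

## 8. Proofs

### 8.1. Proofs for Section 4

*Proof of Theorem 4.1.* The cycles of Lemma 7.1 are independent in homology. Each lies in a small ball, so each maps to zero in $H_k(\mathcal M)$. This proves part 2.

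For part 1, we pass to subsequences and assume that $d$ is constant or tends to infinity. Let $\mathcal N$ be a maximal $r$-separated subset of $\mathcal M$, so that $|\mathcal N|\le3^dn$. We verify the hypothesis of Lemma 2.2 in the charts around the points of $\mathcal N$. Passing from these to arbitrary centers increases $L_0$ by at most $3$.

*Constant dimension.* Take $L_0=2k+9$. Choose $d_0(k)$ so that Proposition 5.1 applies to all integers $L\le L_1+2$. We have $\Lambda m\ge(1+\epsilon)\log n$. Choose $\epsilon'>0$ with $(1+\epsilon)(1-\epsilon')>1$, and let $\eta$ be given by the proposition for $\epsilon'$.

Partition $B_{L^+}$ into boundedly many cells of diameter at most $\eta$. The set $U$ lies in the union of the empty cells. A given union of cells of measure greater than $(1-\epsilon')m$ is empty with probability at most $n^{-(1+\epsilon)(1-\epsilon')+o(1)}$. There are boundedly many such unions and $O(n)$ charts. So w.h.p. Proposition 5.1 applies in every chart.

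*Growing dimension.* Choose $u'>k+2$ with $(1+\epsilon)^2h(u')>h_k$. On $\Omega=B_L$, the constraint $F\equiv1$ is $(1,u)$-wide, where $h(u)=L^2$. Since $u\to1$ as $L\to\infty$, we have $u+k+1<u'$ for all $L\ge L_*$, for some integer $L_*$.

Take $L_0=L_*+3$, and apply Proposition 6.1 for all $j\le k$ and all integers $L\in[L_*,L_*+L_1+2]$. By (3.4),
$$\lambda\ge(1-o(1))^d(1+\epsilon)^d\big(h(u')/h_k\big)^{d/2}\log n\ge e^{\kappa d}\log n$$
for some $\kappa>0$. A union bound over $\mathcal N$ shows that w.h.p. all these local complexes have no homology in degrees at most $k$. ∎

Corollary 4.2 follows, since $H_k(\mathbb T^d)$ has bounded rank.

*Proof of Theorem 4.3.* Rescale by $1/r$. Then $L=1/r$, the rate is $\mu=nr^d$, and $L^2=h(u)$ for $u=1/t$. Direct substitution gives
$$\mu\,h(u+j+1)^{d/2}=e^{(\alpha-\alpha_j(t)+o(1))d}.\tag{8.1}$$
For part 1, apply Proposition 6.1 to $F\equiv1$ with $u'$ slightly larger than $u+k+1$. Then $\lambda$ is exponential in $d$, while $\log n=O(d)$. Part 2 follows from Lemma 7.2. ∎

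### 8.2. Proofs for Section 5

*Proof of Lemma 5.2.* We first build a formal filling of $z$. For each nonempty subface $\tau$ of a face of $z$, place a new vertex $y_\tau$ at $c_\tau$. Starting from $\operatorname{sd}\emptyset=\emptyset$ and $\Pi\emptyset=0$, define
$$\operatorname{sd}\tau=y_\tau*\operatorname{sd}\partial\tau,\qquad\Pi\tau=y_\tau*(\tau-\Pi\partial\tau).$$
Then $\partial\Pi z=z-\operatorname{sd}z$. If $\tau\subset\tau'$, then $|c_\tau-c_{\tau'}|\le R_{\tau'}\le3/4$.

Now contract $\operatorname{sd}z$ to the origin by boundedly many homotheties, each moving points by at most $1/20$. Join consecutive copies by prisms. This gives a filling with boundedly many simplices, each of which contains a new vertex. Edges between new vertices have length at most $4/5$. Every other new edge joins some $y_\tau$ to a vertex of $\tau$.

Translate the new vertices by a vector $\xi$ satisfying
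$$|\xi|^2\le h_k+\beta/4,\qquad|\langle\xi,c_\tau-x\rangle|\le\beta/8\quad\text{for all }x\in\tau .$$
If $\tau$ is $\beta$-loose, then $|c_\tau+\xi-x|^2\le1-\beta/2$ for all $x\in\tau$. If the translated vertices also avoid $U$, we replace each by a point of $P$ within distance $\eta$. The result is a filling in $X(P)$, in which the edges at new vertices have squared length at most $1-\beta/4$.

For (a), choose $\xi$ uniformly in the ball of squared radius $h_k+\beta/4$. A given translated vertex lies in $U$ with probability at most $m(h_k+\beta/4)^{-d/2}$. This is exponentially small in $d$ by (3.4). So is the probability that a given inner product is too large. Since there are boundedly many conditions, a suitable $\xi$ exists.

For (b), put $\beta_*=\beta^2/200$. Given $v\in I(\sigma)$, let $\xi_0=v-c_\sigma$. By (3.3), $|\xi_0|^2\le h_k+\beta_*$. Move $y_\sigma$ to $v$, and translate all the other new vertices by $\xi=(1+\beta/20)\xi_0$. Then $|\xi|^2\le h_k+\beta/4$ and $|\xi-\xi_0|\le1/200$. We must exclude three kinds of $v$.

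- Those for which a given translated vertex lies in $U$. They have measure at most $(1+\beta/20)^{-d}m$.
- Those for which a given $|\langle\xi_0,c_\tau-x\rangle|$ exceeds $\beta/10$. They have measure at most $2(h_k-\beta^2/200)^{d/2}$.
- Those at distance more than $1-2\eta$ from some vertex of $\sigma$. Their measure tends to zero with $\eta$.

By (3.4), the total is at most $e^{-\kappa d}m$ for some $\kappa>0$. Any remaining $v\in I(\sigma)\setminus U$ gives a filling. ∎

*Proof of Lemma 5.3.* Let $s>0$ be small, and let $\beta_2$ be small in terms of $s$. Let $E$ be an affine $(k+1)$-plane containing $\rho\cup\{x,v\}$. Let $\bar x$ be the centroid of $\rho\cup\{x\}$, and put $y_0=\bar x+s(\bar x-x)$.

For a regular unit simplex, $|y_0-x|^2-|y_0-x'|^2=s$ for every $x'\in\rho$. Hence every $y\in E$ within $s/10$ of $y_0$ satisfies
$$\max_{x'\in\rho}|y-x'|^2+s/2\le|y-x|^2\le1-h_k+O(s).$$
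The affine function $|y-v|^2-|y-x|^2$ has gradient of norm $2\gamma$. So its absolute value is at least $\gamma s/10$ on a sub-ball of radius $s/40$.

Take $y$ in this sub-ball, and slice both sets by the plane through $y$ orthogonal to $E$. The slices are concentric balls. The first has squared radius at least $h_k-O(s)$, and the two squared radii differ by at least $\gamma s/10$. Integrating over $y$, the symmetric difference has measure at least $\gamma(h_k-O(s))^{d/2}$ for large $d$. Choose $s$ small in terms of $\kappa$ and use (3.4). ∎

*Proof of Proposition 5.1.* Since $\nu(U)<1$, there is a point of $P$ in $B_2$. Call it $J(\emptyset)$. For faces $\tau\subset B_{L+4}$ of dimension $j=0,\dots,k-1$ in turn, Lemma 5.2(a) gives a chain $J(\tau)$ in $B_{L+6+2j}$, with boundedly many faces, such that
$$\partial J(\tau)=\tau-J(\partial\tau).$$
A cycle $z$ of degree less than $k$ equals $\partial J(z)$, so only degree $k$ remains.

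For an oriented $k$-face $\sigma\subset B_{L+4}$, let $f(\sigma)\in H_k(X(P))$ be the class of the cycle $\sigma-J(\partial\sigma)$. Extended linearly, $f$ sends each cycle to its homology class. In particular, it vanishes on the boundary of every $(k+1)$-face in $B_{L+4}$. Call $\sigma$ *active* if $f(\sigma)\ne0$. It suffices to show that no face in $B_L$ is active.

Each face of $J(\partial\sigma)$ has a short edge, so it is $\beta$-loose for a constant $\beta\le\beta_0$. Take $\kappa\le1/2$ and $\beta_*$ from Lemma 5.2 for this $\beta$. Take $\beta_2$ from Lemma 5.3 for $\kappa/2$. Choose $\beta_1\le\min\{\beta,\beta_*\}$ so small that a $k$-face which is not $\beta_1$-loose has all squared edge lengths within $\beta_2$ of $1$. Now fix $d$ large. Below, $o(1)$ refers to $\eta\to0$.

By Lemma 5.2(a), applied with $\beta_1$, an active face $\sigma$ is not $\beta_1$-loose. By Lemma 5.2(b) and Gromov's theorem,
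$$\nu(I(\sigma)\setminus U)\le e^{-\kappa d}m,\qquad\nu(I(\sigma))\ge m-o(1).\tag{8.2}$$
Since $\nu(U)\le m$, the sets $I(\sigma)$ of any two active faces intersect.

Suppose that some face in $B_L$ is active. Then all active faces lie in $B_{L+2}$, and their common neighbors lie in $B_{L+4}$. Let $\gamma$ be the largest value of $|x-v|$ over pairs of active faces $\sigma_1=\rho\cup\{x\}$ and $\sigma_2=\rho\cup\{v\}$, where $x=v$ is allowed. Fix a pair attaining it, and note that $\gamma\le3$.

Let $\sigma$ be active and $p\in P\cap N(\sigma)$. Since $f(\partial(p*\sigma))=0$, another facet of $p*\sigma$ is active. Hence $p$ is within $\gamma$ of a vertex of $\sigma$. It follows that
$$\nu(I(\sigma)\setminus U)\le(k+1)\gamma^d+o(1).$$
Combining this with (8.2) and Lemma 5.3, and writing $I_i=I(\sigma_i)$,
$$\begin{aligned}\nu(U)&\ge\nu(I_1\cup I_2)-\nu(I_1\setminus U)-\nu(I_2\setminus U)\\&\ge m+\tfrac12\gamma e^{-\kappa d/2}m-2\min\{e^{-\kappa d}m,\,(k+1)\gamma^d\}-o(1).\end{aligned}$$
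For large $d$, the second term is at least the third. For $\gamma\ge1/2$, use the first entry of the minimum. For $\gamma<1/2$, use the second entry together with $m\ge2^{-d/2}$. Thus $\nu(U)\ge m-o(1)$, a contradiction when $\eta$ is small. ∎

### 8.3. Proofs for Section 6

*Proof of Lemma 6.2.* (a) Let $Z$ be a witness, $\bar z=\mathbb EZ$ and $q=\mathbb E|Z|^2$. Let $E$ be spanned by $\bar z$ and the $n_i$. For large $d$, we have $F\ge\delta/2$ wherever $|x_E-\bar z|$ and $\big||x|^2-q\big|$ are $O(1/d)$.

Apply (3.2) on the spheres in $\Omega$ with radii in $[\sqrt q-1/d,\sqrt q]$. The measure of this set is at least $q^{d/2}(1-|\bar z|^2/q)^{d/2}e^{-o(d)}$, and $q-|\bar z|^2=\operatorname{Var}Z$.

(b) Let $V=\operatorname{Var}Z$ and $D=\mathbb E|Z-x|^2\le4L^2$. If $D\le1-\delta'$, then $Z$ is still a witness. Otherwise put $s=(1-\delta')/D$. Let $Z'$ equal $Z$ with probability $s$, and equal $x$ otherwise.

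Then $\mathbb E|Z'-x|^2=1-\delta'$. Also $\mathbb Ef_i(Z')\ge s\delta-\delta'\ge\delta'$ when $\delta'$ is small. Finally,
$$\operatorname{Var}Z'=s^2V+(1-s)(1-\delta')\ge1-\frac1{4V}-\delta'\ge h(u+1)-\delta' .$$
This is at least $h(u+1+\epsilon)$ for small $\delta'$. ∎

*Proof of Lemma 6.3.* Let $e$ be the direction of the point of the convex hull nearest to the origin. Then $\langle x_l,e\rangle\ge\sqrt g$ for all $l$. Put
$$s=\langle c,e\rangle,\qquad\zeta=\frac{\theta'\sin^2\phi}{\sqrt g-s\theta},\qquad y=(\cos\phi-\zeta s)c+\zeta e .$$
For small $\phi$ both coefficients in $y$ are positive. Therefore
$$\langle y,c\rangle=\cos\phi,\qquad\langle y,x_l\rangle\ge\theta\cos\phi+\zeta(\sqrt g-s\theta)=\theta' .$$
We have $|y|^2=\cos^2\phi+\zeta^2(1-s^2)$, and
$$(\sqrt g-s\theta)^2-(1-s^2)(g-\theta^2)=(s\sqrt g-\theta)^2\ge0 .$$
Since $\theta'^2\sin^2\phi=\theta'^2-\theta^2$, these give
$$1-|y|^2\ge\sin^2\phi\;\frac{g-\theta'^2}{g-\theta^2}.$$

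Let $E$ be the span of $c$ and the $x_l$. For a suitable constant $C$, every unit vector $c'$ with $|c'_E-(1+C/d)y|\le1/d$ satisfies all the required inequalities. The first bound in (3.2) estimates the measure of these vectors. The second bounds the measure of the cap by $\sin^{d-1}\phi$. Dividing proves the lemma. ∎

*Proof of Proposition 6.1.* We may assume $\lambda\ge1$. The case $j=-1$ follows from Lemma 6.2(a). Let $j\ge0$, and assume the proposition in all smaller degrees. Fix $\epsilon>0$ with $u+j+1+3\epsilon<u'$.

Constants below depend only on $L,j,b,\delta,u,u'$, and $\eta_0$ is chosen last. All processes have mean size at most $\bar n$. Call an event *rare* if its probability is at most $\bar n^C\exp(-e^{\kappa d}\lambda)$ for some constants $C,\kappa>0$. We show that $\{H_j(X(P))\neq0\}$ is rare.

**Step 1: Links.** Let $P^*$ fill a $(\delta^*,u^*)$-wide constraint $F^*$ at rate $\mu/3$. Let $\rho$ be a fixed clique of at most $j+1$ points on which $F^*\ge-\eta^*$. Here $\eta^*>0$ is a sufficiently small constant, depending on $\delta^*$.

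The process $P^*\cap N(\rho)$ fills the minimum of $F^*$ and the functions $1-|\cdot-x|^2$, for $x\in\rho$. By repeated use of Lemma 6.2(b), this constraint is $(\delta^{**},u^*+|\rho|+\epsilon)$-wide for a constant $\delta^{**}>0$. We also have $(\mu/3)h(u'-\epsilon)^{d/2}\ge e^{\kappa d}\lambda$. The induction hypothesis therefore gives:
$$\{H_i(X(P^*\cap N(\rho)))\ne0\}\text{ is rare if }i<j\text{ and }u^*+|\rho|+i\le u+j+\epsilon.\tag{8.3}$$

**Step 2: Passing to a smaller region.** Let $P^*$ fill $F^*$ at rate $\mu/3$. Let $P^{**}$ be an independent Poisson process with no points in $\{F^*<-\eta\}$. Let $G^*$ be a constraint such that $\min(F^*,G^*)$ is $(\delta^*,u+\epsilon)$-wide. We claim that outside a rare event,
$$H_j\big(X(P^*\cap\{G^*\ge0\})\big)\to H_j\big(X(P^*\cup P^{**})\big)\text{ is onto.}\tag{8.4}$$

Add the missing points in decreasing order of $G^*$, breaking ties by a fixed Borel order. The points present before $x$ is added fill
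$$\min\big(F^*,\,G^*-\min\{G^*(x),0\}\big).$$
This constraint is $(\delta^*,u+\epsilon)$-wide and is at least $-\eta$ at $x$. By (8.3) and the Mecke formula, outside a rare event every added point has a link with $H_{j-1}=0$. By Mayer–Vietoris, adding such a point induces a surjection on $H_j$. This proves (8.4).

**Step 3: Reduction to a sphere.** Let $F$ be the constraint filled by $P$, and define $Z,\bar z,q,E$ as in the proof of Lemma 6.2(a). Write $V=\operatorname{Var}Z=h(u_0)$, so that $u_0\le u$. Put
$$t=1/u_0,\qquad g_0=t+\frac{1-t}{j+1}.$$
Since $V\le L^2$, the number $t$ lies in a fixed compact subset of $(0,1)$. Direct calculation gives
$$2V(1-t)=1,\qquad V(1-t^2)=h(u_0+1),\qquad V(1-t^2/g_0)=h(u_0+j+1).$$
So we can choose a constant $\beta>0$ such that, with $g=g_0-\beta$,
$$\begin{gathered}V(1-4\beta^2)\ge h(u+\epsilon),\qquad V\big(1-(t+3\beta)^2\big)\ge h(u+1+\epsilon),\\V\big(1-(t+\beta)^2/g\big)\ge h(u+j+1+\epsilon).\end{gathered}\tag{8.5}$$

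Let $(e_l)$ be an orthonormal basis of $E$. For a small constant $\gamma\le\min\{\beta,\delta\}$, define
$$G(x)=\gamma-\max\Big\{\max_l|\langle x-\bar z,e_l\rangle|,\ \big||x|^2-q\big|\Big\},\qquad Q=\{x\in\Omega:G(x)\ge0\}.$$
Then $G$ is a $(\gamma,u_0)$-wide constraint with witness $Z$. Hence $\nu(Q)\ge V^{d/2}e^{-o(d)}$. For small $\gamma$ we also have $F\ge\delta/2$ on $Q$.

Put $\tilde x=(x-x_E)/\sqrt V$. For $x,v\in Q$,
$$|\tilde x|=1+O(\gamma),\qquad|x-v|^2=1-2V(\langle\tilde x,\tilde v\rangle-t)+O(\gamma).$$
For $\gamma$ small and $\eta\le\gamma$, this has two consequences.

- (i) If $\rho\subset Q$ is a clique of at most $j+1$ points, every convex combination of the $\tilde x$, for $x\in\rho$, has squared norm at least $g_0-O(\gamma)\ge g$.
- (ii) If $\langle\tilde x,c_v\rangle\ge t+\beta$, where $c_v=\tilde v/|\tilde v|$, then $x\sim v$ or $x=v$.

Split $P$ into independent processes $P_0,P_1,P_2$, where $P_1$ and $P_2$ each have intensity $(\mu/3)\nu|_Q$. Then $P_0$ fills $F$ at rate $\mu/3$. Let $Y=X(P_0\cap Q)$. By (8.4), outside a rare event $H_j(Y)\to H_j(X(P))$ is onto. It remains to show that this map is zero.

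**Step 4: Caps.** Let $\mathbb S$ be the unit sphere of $E^\perp$. For $c\in\mathbb S$, put
$$D(c,\theta)=\{x\in Q:\langle\tilde x,c\rangle\ge\theta\}.$$
For $0\le\theta\le t+2\beta$, consider the constraint $\min(G,\langle\tilde x,c\rangle-\theta)$. It has a witness on the sphere of radius $\sqrt q$ with mean $\bar z+(\theta+\gamma)\sqrt V\,c$. This witness has slack $\gamma$ and variance $V(1-(\theta+\gamma)^2)$.

Choose a constant $\phi>0$ small enough for Lemma 6.3, with $3\phi\le\beta$ and $3\phi\le\eta^*$. Here $\eta^*$ is the constant of Step 1 for $\delta^*=\gamma$. Choose $T$ with $\cos^T\phi\le\beta$, and set
$$\theta_i=(t+\beta)\cos^{T-i}\phi,\qquad0\le i\le T.$$

Call $c$ *bad* if one of the following holds:

- the map $H_j(X(P_0\cap D(c,\theta_0)))\to H_j(Y)$ is not onto;
- for some $i<T$, the hypothesis of Lemma 2.1 fails for the set $P_0\cap D(c,\theta_i)$ and its subset $S_i(c)=P_0\cap D(c,\theta_i+3\phi)$.

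For each fixed $c$, both events are rare. For the first, use (8.4) and the first inequality of (8.5). For the second, $S_i(c)$ fills a $(\gamma,u+1+\epsilon)$-wide constraint, by the second inequality of (8.5). That constraint is at least $-3\phi$ on $D(c,\theta_i)$. So (8.3) applies in degree $j-1-|\rho|$, and we sum over $\rho$ by the Mecke formula.

Let $\pi_i$ be the lower bound of Lemma 6.3 for $(\theta,\theta')=(\theta_i,\theta_{i+1})$ in the space $E^\perp$. Put $\pi=\prod_{i<T}\pi_i$. The product telescopes, so
$$\pi\ge\big(1-(t+\beta)^2/g\big)^{d/2}e^{-o(d)}\ge e^{-Cd}.\tag{8.6}$$
By Markov's inequality, outside a rare event the bad directions have normalized measure at most $\pi/(2T+2)$. Condition on such a $P_0$.

**Step 5: One random cap.** Let $\Gamma$ be any quotient of $H_j(Y)$, with a size function $\ell$ as in Section 2.2. Let $\Gamma(c,\theta)$ be the image in $\Gamma$ of $H_j(X(P_0\cap D(c,\theta)))$. Let $\ell_i$ be the mean of $\ell(\Gamma(c,\theta_i))$ over uniform $c\in\mathbb S$.

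Suppose that $c$ is not bad. By Lemma 2.1(a), $\Gamma(c,\theta_i)$ is the sum of the images $A_\rho$ of the groups $H_j(X(S_i(c)\cup\rho))$. Here $\rho$ ranges over cliques of at most $j+1$ points in $P_0\cap D(c,\theta_i)$.

Choose $c'\in\mathbb S$ uniformly within angle $\phi$ of $c$. Since $|\tilde x|\le2$ and $\theta_{i+1}-\theta_i\le\phi$, we always have $S_i(c)\subset D(c',\theta_{i+1})$. By (i) and Lemma 6.3, each $\rho$ lies in $D(c',\theta_{i+1})$ with probability at least $\pi_i$. In that case $A_\rho\subset\Gamma(c',\theta_{i+1})$. Hence (2.1) gives
$$\mathbb E_{c'}\,\ell(\Gamma(c',\theta_{i+1}))\ge\pi_i\,\ell(\Gamma(c,\theta_i)).$$

If $c$ is uniform on $\mathbb S$, then so is $c'$. Writing $\omega=\pi/(2T+2)$, we obtain
$$\ell_0\ge(1-\omega)\ell(\Gamma),\qquad\ell_{i+1}\ge\pi_i\ell_i-\omega\,\ell(\Gamma).$$
Therefore
$$\ell_T\ge\frac\pi2\,\ell(\Gamma).\tag{8.7}$$

**Step 6: Sprinkling.** By (ii), each $v\in P_1\cup P_2$ cones off $X(P_0\cap D(c_v,\theta_T))$. The directions $c_v$ are independent and uniform, because $\nu|_Q$ is invariant under rotations of $E^\perp$. By (8.7), dividing by the image of one such cap multiplies the expected size by at most $1-\pi/2$. Doing this for all points of $P_1$, or all points of $P_2$, multiplies it by at most
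$$\exp\big(-\pi\mu\,\nu(Q)/6\big)\le\exp(-e^{\kappa d}\lambda).$$
The inequality uses (8.6), the bound on $\nu(Q)$, and the last inequality of (8.5).

First use $P_1$, with $\ell$ the rank. The rank of $H_j(Y)$ is at most $|P_0|^{j+1}$. So outside a rare event the resulting quotient $\Gamma_1$ is finite.

The group $\Gamma_1$ embeds in the $j$-th homology of $Y$ with these cones attached. By (2.2), $\log_2|\Gamma_1|\le C|P_0\cup P_1|^{j+1}$. Now use $P_2$, with $\ell$ equal to $\log_2$ of the order. Outside a rare event, the resulting quotient is trivial. The map $H_j(Y)\to H_j(X(P))$ factors through this quotient, so it is zero. ∎

### 8.4. Proofs for Section 7

*Proof of Lemma 7.1.* Work in a chart. Let $a_0,\dots,a_k$ be a regular unit simplex centered at the origin. Let $w$ be orthogonal to it, with $|w|^2=1-\frac54(1-h_k)$, and put $b_i=w-a_i/2$. Then
$$|b_i-a_l|^2=1+\langle a_i,a_l\rangle,\qquad|b_i-b_l|=\tfrac12\quad(i\ne l).$$
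The first quantity is greater than $1$ for $l=i$ and less than $1$ otherwise.

Fix a small $\zeta>0$. Consider the $2k+2$ balls of radius $\zeta$ around the points $(1-5\zeta)a_i$ and $b_i$. Any choice of one point from each ball spans the boundary of a cross-polytope. The points near the $a_i$ form a facet $\sigma$ of it, and
$$N(\sigma)\subset N^+:=\bigcap_iB_{1+6\zeta}(a_i)\subset(1+21\zeta)\,I(\{a_0,\dots,a_k\}).$$
If each small ball contains exactly one sample point and $N^+$ contains no others, then $\sigma$ is isolated.

We have $m_{d,k}\ge4^{-d}$, so $N^+$ and the small balls together have measure at most $(1+22\zeta)^dm_{d,k}$. Recall that $1\le\Lambda\le(1-\epsilon)^d\log n/m_{d,k}$ and $d=o(\log n)$. For small $\zeta$, the event above therefore has probability at least
$$(\zeta/2)^{(2k+2)d}\,n^{-1+\epsilon/2}=n^{-1+\epsilon/2-o(1)}.$$
It depends only on a ball of radius $2r$. There are at least $n/(5^d\Lambda)=n^{1-o(1)}$ disjoint balls of that radius, and the corresponding events are independent. Chebyshev's inequality completes the proof. ∎

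*Proof of Lemma 7.2.* Rescale as in (8.1). Fix a clique $\sigma\subset\Omega$ of $k+1$ points, and let $\rho\subsetneq\sigma$. Apply Lemma 6.2(b) and Proposition 6.1, with $u'$ slightly larger than $u+k$. Since $\alpha>\alpha_{k-1}$, we get $H_{k-1-|\rho|}(X(\mathcal P_n\cap N(\rho)))=0$ with probability $1-\exp(-e^{\kappa d})$, for some $\kappa>0$. The Mecke formula and Lemma 2.1(b) give the first claim.

For the second, give each sample point an independent uniform label in $\{0,\dots,k\}$ and an arrival time. Let $A_0=\Omega$. Let $x_i$ be the first point with label $i$ in $A_i$, and put $A_{i+1}=A_i\cap N(x_i)$. By Lemma 6.2,
$$\nu(A_i)\ge(h(u+i)-o(1))^{d/2}.$$
By (8.1), w.h.p. all of $x_0,\dots,x_k$ exist. Given the earlier points, $x_i$ is uniform in $A_i$.

We claim that w.h.p. $A_i$ lies in a ball with some center $z_i$ and squared radius $h(u+i)+o(1)$. This is clear for $i=0$. Suppose it holds for $i$, and write $H=h(u+i)$.

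By (3.2), a ball of radius $s<L$ meets $\Omega$ in measure at most $Ls^{d-1}$. Comparing with $\nu(A_i)$, we find that w.h.p. $|x_i-z_i|^2=H+o(1)$. Put $a=1/(2H)$ and $z_{i+1}=az_i+(1-a)x_i$. Every $y\in A_{i+1}$ then satisfies
$$|y-z_{i+1}|^2\le aH+(1-a)-a(1-a)H+o(1)=h(u+i+1)+o(1),$$
which proves the claim.

Given the $x_i$ and their arrival times, the remaining points form a Poisson process of intensity at most $\mu\nu$. Since $\alpha<\alpha_k$, (8.1) gives $\mu\nu(A_{k+1})\to0$. So w.h.p. the face $\{x_0,\dots,x_k\}$ is isolated. ∎

## 9. Conclusion

In high dimension, the $k$-th homology of a random Vietoris–Rips complex settles when its isolated $k$-faces disappear. The difference from the Čech complex has a simple explanation. There, the last obstruction in every positive degree is an empty ball of the same radius. Here it is an empty intersection of $k+1$ balls, whose volume decreases with $k$.

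Some lower bound on $d$ appears to be necessary. In the plane, no triangle with sides at most $r$ and vertices outside a disc of radius $r/\sqrt3$ can cover the center of that disc. The disc has relative area $1/3$, which is less than $m_{2,1}\approx0.39$. So for $d=2$ and $k=1$, holes in the coverage should outlast isolated edges.

We have not made $d_0(k)$ explicit, and we do not treat $d\gg\log n$. The critical window also remains open. In fixed dimension $d\ge d_0(k)$, we expect the excess Betti number there to have a Poisson limit.
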